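\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Nak}{\mathrm{Nak.}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dbar}{\overline{\partial}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}

\begin{document}

\title[Nakano positivity: a variational proof]
{Nakano positivity of singular Hermitian metrics: \\
A variational proof of the optimal $L^2$-estimates}
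\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inayama and Matsumura proved that Nakano positivity of a singular Hermitian metric in the sense of approximations implies the optimal $L^2$-estimates for the $\Dbar$-equation. We give a short variational proof of this theorem. The curvature error of an approximating metric is bounded by the difference of two minima of a least squares functional, and these minima have the same limit. Neither correcting terms nor projections onto $\Ker\Dbar$ are needed. The proof works on weakly pseudoconvex K\"ahler manifolds, and so it also gives their vanishing theorem of Nadel type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec-1}

A singular Hermitian metric $h$ on a holomorphic vector bundle need not have a curvature tensor, so its Nakano positivity has to be defined indirectly. Two definitions are in use. The first asks that $h$ be an increasing limit of metrics $h_s$ which satisfy the desired curvature bound up to an error $\lambda_s$ (see \cite{deC98, GMY22, GMY23, IM24}). The second asks that the $\Dbar$-equation be solvable with the optimal $L^2$-estimate (see \cite{DNWZ23, Ina22}). Inayama and Matsumura \cite{IM24} showed that the first condition implies the second.

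For smooth $h_s$ without errors, this follows by taking weak limits of solutions (see \cite[Proposition 6.1]{Ina22} and \cite[Section 2.3]{LXYZ}). The general case presents two difficulties:
\begin{enumerate}
\item[(1)] The errors $\lambda_s$ are bounded but tend to zero only almost everywhere, and they are integrated against forms which vary with $s$.
\item[(2)] Each $h_s$ is defined only outside an analytic set, which also varies with $s$.
\end{enumerate}
Both features occur in the approximations recently constructed by Watanabe \cite[Theorem 1.1]{Wat26}.

The purpose of this paper is to give a short proof of the theorem of Inayama and Matsumura. The notation is recalled in Section \ref{Sec-2}.

\begin{theo}[{\cite[Theorem 1.2]{IM24}}]\label{thm-main}
Let $h$ be a singular Hermitian metric on a vector bundle $E$ over a complex manifold $X$, and let $\theta$ be a continuous real $(1,1)$-form on $X$. Then
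\[
\ai\Theta_h\geq^s_{\Nak}\theta\otimes\Id_E
\quad\text{implies}\quad
\ai\Theta_h\geq^{L^2}_{\Nak}\theta\otimes\Id_E.
\]
\end{theo}

Theorem \ref{thm-main} is the case of the following statement in which $\Omega$ is a Stein coordinate open set trivializing $E$. The general case takes no extra work.

\begin{theo}\label{thm-L2}
Assume that $\ai\Theta_h\geq^s_{\Nak}\theta\otimes\Id_E$ on $X$, and put $n=\dim X$. Let $\Omega\subset X$ be a weakly pseudoconvex open set with a K\"ahler form $\omega$, and let $\psi$ be a smooth function on $\Omega$ with $\gamma:=\theta+\deldel\psi>0$. Let $1\leq q\leq n$, and let $v\in L^2_{n,q}(\Omega,E;\omega,he^{-\psi})$ satisfy $\Dbar v=0$ and
\[
C:=\int_\Omega\langle B_{\gamma,\omega}^{-1}v,v\rangle_{\omega,h}\,e^{-\psi}dV_\omega<\infty,
\quad\text{where } B_{\gamma,\omega}:=[\gamma\otimes\Id_E,\Lambda_\omega].
\]
Then there is an $E$-valued $(n,q-1)$-form $u$ on $\Omega$ such that
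\[
\Dbar u=v\quad\text{and}\quad\int_\Omega|u|^2_{\omega,h}\,e^{-\psi}dV_\omega\leq C.
\]
\end{theo}

The proof in \cite{IM24} follows Guan--Mi--Yuan \cite{GMY22, GMY23}, in a line of argument going back to Demailly \cite[Section 5]{Dem82}. One first solves
\[
\Dbar u_s+P_s(\sqrt{\lambda_s}\,\tau_s)=v,
\]
where $P_s$ is the $h_s$-orthogonal projection onto $\Ker\Dbar$. One then shows that the correcting term tends weakly to zero. Since $P_s$ moves with $s$, this needs a convergence theorem for the projections, which is obtained by carrying all the $L^2$-spaces isometrically into one. These steps are imported from \cite[Lemmas 9.1, 9.9, 9.10]{GMY23}.

We use none of them. For a metric $g$ and a constant $N>0$, we consider the number
\[
m(g)=\min_u\big(\|u\|_g^2+N\|v-\Dbar u\|_g^2\big).
\]
Take $\psi=0$ for simplicity. The Bochner--Kodaira--Nakano inequality, applied to the residual $v-\Dbar u$ of the minimizer, gives
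\[
m(h_s)^2\leq C\,m(h_s)+\mathrm{const}\cdot\big(m(h_s)-m((1-\nu_s)h_s)\big),
\]
where $\nu_s$ is a small fixed multiple of $\sup_{t\geq s}\lambda_t$. Both $h_s$ and $(1-\nu_s)h_s$ increase to $h$, and $m$ is continuous under increasing limits. Hence $m(h)\leq C$ for every $N$, and the theorem follows on letting $N\to\infty$. Apart from elementary Hilbert space theory, we quote only the four standard facts in Lemma \ref{lem-standard}.

The tools are classical. The functional is that of Tikhonov regularization, and the continuity of $m$ is a form of the monotone convergence theorem for quadratic forms of Kato and Simon (see \cite{Sim78}). Estimating a minimizer by perturbing the functional is a familiar variational device. The closest idea we know in the present setting is due to Watanabe. In his Hard Lefschetz theorem, he controls errors of the type (1) through the strong convergence of minimal-norm representatives of a cohomology class (see \cite[Section 1.3 and Lemma 7.2]{Wat26}). Our contribution is the comparison of two minima in Proposition \ref{prop-key}, which leaves only a limit of real numbers to be taken.

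As an application, we recover the vanishing theorem of \cite{IM24}. The result on direct images \cite[Theorem 1.1]{IM24} is independent of these statements and is not treated here.

\begin{theo}[{\cite[Theorem 1.3]{IM24}}]\label{thm-vanishing}
Let $(X,\omega)$ be a weakly pseudoconvex K\"ahler manifold. Suppose that $\ai\Theta_h\geq^s_{\Nak}\omega'\otimes\Id_E$ for a continuous positive $(1,1)$-form $\omega'$. Then
\[
H^q(X,K_X\otimes\mathcal E(h))=0\quad\text{for all }q>0,
\]
where $\mathcal E(h)$ is the sheaf of holomorphic sections $e$ of $E$ with $|e|_h^2\in L^1_{\loc}$.
\end{theo}

\section{Notions of Nakano positivity and preliminary results}\label{Sec-2}

In this section, we fix the notation, recall the two definitions, and state the facts that we quote.

A \textit{singular Hermitian metric} $g$ on $E$ is a measurable family of Hermitian forms on the fibers which is finite and positive definite almost everywhere. We call $g$ \textit{locally bounded below} if each point has a neighborhood on which $g$ dominates a smooth metric almost everywhere. We write
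\[
\|f\|^2_{\omega,g}=\int|f|^2_{\omega,g}\,dV_\omega.
\]
The space $L^2_{\loc}$ refers to smooth metrics, and $\Dbar$ is taken in the sense of distributions. If $g$ is locally bounded below, then the $L^2$-space of $(\omega,g)$ embeds continuously into $L^2_{\loc}$. A manifold is \textit{weakly pseudoconvex} if it has a smooth psh (plurisubharmonic) exhaustion function.

For a positive $(1,1)$-form $\gamma$ and $q\geq1$, the operator $B_{\gamma,\omega}$ on $E$-valued $(n,q)$-forms is positive definite and acts only on the form part. Thus $\langle B_{\gamma,\omega}^{-1}v,v\rangle_{\omega,g}$ increases with $g$. It decreases with $\gamma$, and we have $B_{\omega,\omega}=q\,\Id$.

\begin{defi}[{Positivity in the sense of approximations, \cite[Definition 2.4]{IM24}}]\label{def-app}
Fix a Hermitian form $\omega_X$ on $X$. Let $h$ be a singular Hermitian metric such that $|\xi|^2_{h^*}$ is upper semi-continuous for every local section $\xi$ of $E^*$. We write $\ai\Theta_h\geq^s_{\Nak}\theta\otimes\Id_E$ if there are
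\begin{itemize}
\item open sets $X_1\Subset X_2\Subset\cdots\Subset X$ covering $X$,
\item nowhere dense closed analytic subsets $\Sigma_{j,s}\subset X_j$,
\item $C^2$-metrics $h_{j,s}$ on $E|_{X_j\setminus\Sigma_{j,s}}$, and
\item continuous functions $0\leq\lambda_{j,s}\leq\lambda_j$ on $\overline X_j$,
\end{itemize}
such that the following conditions hold for each $j$, with $\Sigma_j:=\bigcup_s\Sigma_{j,s}$:
\begin{enumerate}
\item[(a)] $h_{j,s}\nearrow h$ pointwise on $X_j\setminus\Sigma_j$ as $s\to\infty$.
\item[(b)] $\lambda_{j,s}\to0$ almost everywhere, and $\ai\Theta_{h_{j,s}}\geq_{\Nak}(\theta-\lambda_{j,s}\omega_X)\otimes\Id_E$ on $X_j\setminus\Sigma_j$.
\end{enumerate}
\end{defi}

Since $\Sigma_j$ has measure zero, the inequality in (b) extends by continuity to $X_j\setminus\Sigma_{j,s}$. As in \cite{IM24}, upper semi-continuous functions do not take the value $+\infty$. Hence $h^*$ is locally bounded, that is, $h$ is locally bounded below. This is our only use of semi-continuity.

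\begin{defi}[{Positivity in the sense of $L^2$-estimates, \cite{Ina22}, \cite[Definition 2.6]{IM24}}]
We write $\ai\Theta_h\geq^{L^2}_{\Nak}\theta\otimes\Id_E$ if the conclusion of Theorem \ref{thm-L2} holds for every Stein coordinate open set $\Omega\subset X$ over which $E$ is trivial, and for all $\omega,\psi,q,v$ as in that theorem.
\end{defi}

Items (1) and (2) below are the ingredients of the $L^2$-estimate for smooth metrics. Items (3) and (4) are also quoted in \cite{IM24}.

\begin{lemm}\label{lem-standard}
Let $\gamma$ be a continuous positive $(1,1)$-form.
\begin{enumerate}
\item[(1)] {\rm(\cite[Chapter VIII, Lemma 6.3]{Dem-book})} For an $E$-valued $(n,p)$-form $f$, the density $|f|^2_{\omega,g}\,dV_\omega$ is pointwise non-increasing in $\omega$. If $p\geq1$, so is $\langle B^{-1}_{\gamma,\omega}f,f\rangle_{\omega,g}\,dV_\omega$.

\item[(2)] {\rm(\cite[Chapter VIII, Sections 3 and 4]{Dem-book})} Let $\omega$ be a complete K\"ahler form. Let $g$ be a $C^2$-metric with $\ai\Theta_g\geq_{\Nak}(\gamma-\lambda\omega)\otimes\Id_E$, where $\lambda\geq0$ is bounded and measurable. Then every $(n,q)$-form $w\in\Dom\Dbar\cap\Dom\Dbar^*$ satisfies
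\[
\int\langle B_{\gamma,\omega}w,w\rangle\,dV_\omega
\leq\|\Dbar w\|^2+\|\Dbar^*w\|^2+q\int\lambda|w|^2dV_\omega,
\]
where the norms and the Hilbert adjoint $\Dbar^*$ refer to $(\omega,g)$.

\item[(3)] {\rm(\cite[Chapter VIII, Theorem 5.2]{Dem-book}, \cite[Th\'eor\`eme 1.5]{Dem82})} Let $M$ be a relatively compact weakly pseudoconvex open subset of a K\"ahler manifold $Y$, and let $Z\subset Y$ be a closed analytic subset. Then $M\setminus Z$ carries a complete K\"ahler metric.

\item[(4)] {\rm(\cite[Lemme 6.9]{Dem82})} Let $Z$ be a nowhere dense closed analytic subset of a complex manifold $U$. If $u,f\in L^2_{\loc}(U)$ and $\Dbar u=f$ on $U\setminus Z$, then $\Dbar u=f$ on $U$.
\end{enumerate}
\end{lemm}

For smooth $w$ with compact support, (2) is the Bochner--Kodaira--Nakano inequality. By completeness, such forms are dense for the graph norm. Since $B_{\gamma,\omega}\geq0$ and $\lambda$ is bounded, the general case follows from Fatou's lemma.

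\section{Proof of Theorem \ref{thm-L2}}\label{Sec-3}

We first establish two properties of a least squares problem, and then deduce Theorem \ref{thm-L2} from them.

Let $U$ be a complex manifold of dimension $n$. Fix a constant $N>0$ and a $\Dbar$-closed $E$-valued $(n,q)$-form $v\in L^2_{\loc}(U)$. Let $D(U)$ be the space of $E$-valued $(n,q-1)$-forms $u$ with $u,\Dbar u\in L^2_{\loc}(U)$. For a Hermitian form $\omega$ and a singular Hermitian metric $g$, put
\[
J_{\omega,g}(u):=\|u\|^2_{\omega,g}+N\|v-\Dbar u\|^2_{\omega,g},
\qquad
m_U(\omega,g):=\inf_{u\in D(U)}J_{\omega,g}(u).
\]
We always assume that $\|v\|_{\omega,g}<\infty$, so that $m_U(\omega,g)\leq J_{\omega,g}(0)<\infty$.

If $Z\subset U$ is a nowhere dense closed analytic subset, then
\begin{equation}\label{eq-remove}
m_{U\setminus Z}(\omega,g)=m_U(\omega,g)
\quad\text{whenever $g$ is locally bounded below on $U$.}
\end{equation}
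Indeed, if $u\in D(U\setminus Z)$ and $J_{\omega,g}(u)<\infty$, then $u$ and $\Dbar u$ are locally square integrable across $Z$. Hence $u\in D(U)$ by Lemma \ref{lem-standard} (4).

\begin{lemm}[Monotone convergence of minima]\label{lem-mono}
Suppose that $\omega_s\searrow\omega$ pointwise, that $g_s\nearrow g$ almost everywhere, and that $g_1$ is locally bounded below. Then $m_U(\omega_s,g_s)\nearrow m_U(\omega,g)$, and the infimum $m_U(\omega,g)$ is attained.
\end{lemm}

\begin{proof}
By Lemma \ref{lem-standard} (1) and the monotone convergence theorem, the functionals $J_s:=J_{\omega_s,g_s}$ increase to $J_{\omega,g}$. Hence $m_U(\omega_s,g_s)$ increases to some $\ell\leq m_U(\omega,g)$.

Since $g_1$ is locally bounded below, the forms $u\in D(U)$ with $\|u\|^2_{\omega_1,g_1}+\|\Dbar u\|^2_{\omega_1,g_1}<\infty$ make up a Hilbert space. The sets
\[
K_s:=\{u\in D(U)\mid J_s(u)\leq\ell+1/s\}
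\]
form a decreasing sequence of non-empty bounded convex subsets of this space, and they are closed by Fatou's lemma. They are therefore weakly compact and have a common point $u$. Then $J_{\omega,g}(u)=\lim_sJ_s(u)\leq\ell$, which proves both claims.
\end{proof}

Taking constant sequences, we see that a minimizer exists whenever $g$ is locally bounded below. The next proposition is the key step.

\begin{prop}[Comparison of two minima]\label{prop-key}
Suppose that $U$ carries a complete K\"ahler metric, and let $\omega$ be any K\"ahler form on $U$. Let $g$ be a $C^2$-metric on $E$ such that
\[
\ai\Theta_g\geq_{\Nak}(\gamma-A\nu\omega)\otimes\Id_E
\quad\text{and}\quad
\int_U\langle B_{\gamma,\omega}^{-1}v,v\rangle_{\omega,g}\,dV_\omega\leq C.
\]
Here $\gamma$ is a continuous positive $(1,1)$-form, $A>0$ is a constant, and $\nu\colon U\to[0,1/2]$ is measurable. Then $a:=m_U(\omega,g)$ and $b:=m_U(\omega,(1-\nu)g)$ satisfy
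\begin{equation}\label{eq-key}
a^2\leq C\big(a+qAN(a-b)\big).
\end{equation}
\end{prop}

\begin{proof}
Assume first that $\omega$ is complete. All norms and inner products refer to $(\omega,g)$. Let $u$ minimize $J_{\omega,g}$, and put $w:=N(v-\Dbar u)$. The first variation at $u$ vanishes, so
\[
(u,\varphi)=(w,\Dbar\varphi)\quad\text{for all }\varphi\in\Dom\Dbar.
\]
Thus $w\in\Dom\Dbar^*$ and $\Dbar^*w=u$. Moreover, we have $\Dbar w=0$ and
\[
(w,v)=(w,\Dbar u)+(w,v-\Dbar u)=\|u\|^2+N\|v-\Dbar u\|^2=a.
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem-standard} (2) now give
\begin{equation}\label{eq-bochner}
a^2\leq C\int_U\langle B_{\gamma,\omega}w,w\rangle\,dV_\omega
\leq C\Big(\|u\|^2+qA\int_U\nu|w|^2dV_\omega\Big).
\end{equation}
To bound the last integral, we use $u$ as a competitor for the metric $(1-\nu)g$:
\[
b\leq J_{\omega,(1-\nu)g}(u)=a-\int_U\nu\Big(|u|^2+\frac{|w|^2}{N}\Big)dV_\omega.
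\]
Hence $\int_U\nu|w|^2dV_\omega\leq N(a-b)$. Inserting this and $\|u\|^2\leq a$ into \eqref{eq-bochner}, we obtain \eqref{eq-key}.

In general, take a complete K\"ahler form $\widehat\omega$ on $U$ and, following \cite{Dem82}, put $\omega_s:=\omega+\widehat\omega/s$. These forms are complete. By $\nu\geq0$ and Lemma \ref{lem-standard} (1), the hypotheses hold for $\omega_s$ with the same $A$, $\nu$, and $C$. So \eqref{eq-key} holds for $m_U(\omega_s,g)$ and $m_U(\omega_s,(1-\nu)g)$. These numbers tend to $a$ and $b$ by Lemma \ref{lem-mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-L2}]
Put $g:=he^{-\psi}$, which is locally bounded below on $\Omega$. Let $\Phi$ be a smooth psh exhaustion function on $\Omega$. For a large integer $N$, put $M=M_N:=\{\Phi<N\}$. This set is weakly pseudoconvex, since $1/(N-\Phi)$ is a psh exhaustion function on it. We use the same $N$ in the functional $J$, and claim that
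\begin{equation}\label{eq-claim}
m_M(\omega,g)\leq C.
\end{equation}

Take the data of Definition \ref{def-app} and fix $j$ with $M\Subset X_j$. Choose constants $c,A>0$ such that $\omega_X\leq c\,\omega$ and $2c\lambda_j\leq A$ on $M$, and put
\[
U_s:=M\setminus(\Sigma_{j,1}\cup\Sigma_{j,s}),\qquad
g_s:=h_{j,s}e^{-\psi},\qquad
\nu_s:=\frac cA\,\sup_{t\geq s}\lambda_{j,t}.
\]
Then $0\leq\nu_s\leq1/2$, and $\nu_s\searrow0$ almost everywhere. Condition (b) gives
\[
\ai\Theta_{g_s}\geq_{\Nak}(\gamma-A\nu_s\omega)\otimes\Id_E\quad\text{on }U_s.
\]
By Lemma \ref{lem-standard} (3) with $Y=\Omega\cap X_j$, the manifold $U_s$ carries a complete K\"ahler metric. Since $g_s\leq g$ almost everywhere, Proposition \ref{prop-key} applies to $g_s$ on $U_s$ with the constant $C$ of the theorem. It yields
\begin{equation}\label{eq-s}
a_s^2\leq C\big(a_s+qAN(a_s-b_s)\big),
\end{equation}
where $a_s:=m_{U_s}(\omega,g_s)$ and $b_s:=m_{U_s}(\omega,(1-\nu_s)g_s)$.

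The metrics $g_s$ and $(1-\nu_s)g_s$ dominate $g_1/2$ almost everywhere, and $g_1$ is a continuous metric on $U_1$. By \eqref{eq-remove}, we may therefore compute $a_s$ and $b_s$ on the fixed manifold $U_1$. Both sequences of metrics increase to $g$ almost everywhere, so Lemma \ref{lem-mono} shows that
\[
\lim_{s\to\infty}a_s=\lim_{s\to\infty}b_s=m_{U_1}(\omega,g)=m_M(\omega,g).
\]
The last equality is \eqref{eq-remove} again. Letting $s\to\infty$ in \eqref{eq-s}, we get $m_M(\omega,g)^2\leq C\,m_M(\omega,g)$, which proves \eqref{eq-claim}.

By \eqref{eq-claim}, the minimizer $u_N$ on $M_N$ satisfies
\[
\int_{M_N}|u_N|^2_{\omega,g}\,dV_\omega\leq C
\quad\text{and}\quad
\int_{M_N}|v-\Dbar u_N|^2_{\omega,g}\,dV_\omega\leq\frac CN.
\]
Extend $u_N$ by zero to $\Omega$. A subsequence converges weakly in $L^2_{n,q-1}(\Omega,E;\omega,g)$ to a form $u$ with $\|u\|^2_{\omega,g}\leq C$. Since $g$ is locally bounded below, this subsequence converges to $u$ as distributions, and $\Dbar u_N\to v$ in $L^2$ on every relatively compact open subset of $\Omega$. Hence $\Dbar u=v$.
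\end{proof}

Stein manifolds are weakly pseudoconvex, so Theorem \ref{thm-main} is proved as well.

\begin{rem}
We extend across $\Sigma_{j,1}$ only after letting $s\to\infty$, because $h_{j,s}$ may degenerate there. For example, the flat metrics $h_s=|z|^{2/s}$ on the punctured unit disc increase to $h=1$. The form $dz/z$ is square integrable for every $h_s$, but it is not $\Dbar$-closed across the origin.
\end{rem}

\section{Applications of Theorem \ref{thm-L2}}\label{Sec-4}

We now deduce the global results of \cite{IM24} from Theorem \ref{thm-L2}. The first is the case $\Omega=X$, $\psi=0$, $\theta=f\omega$, in which $B_{\gamma,\omega}=qf\,\Id$.

\begin{cor}[{\cite[Theorem 4.2]{IM24}}]
Let $(X,\omega)$ be a weakly pseudoconvex K\"ahler manifold, and suppose that $\ai\Theta_h\geq^s_{\Nak}f\omega\otimes\Id_E$ for a continuous function $f>0$. Let $q\geq1$, and let $v\in L^2_{n,q}(X,E;\omega,h)$ be $\Dbar$-closed with $\int_Xf^{-1}|v|^2_{\omega,h}\,dV_\omega<\infty$. Then $v=\Dbar u$ for some $u$ with
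\[
\int_X|u|^2_{\omega,h}\,dV_\omega\leq\int_X\frac{|v|^2_{\omega,h}}{qf}\,dV_\omega.
\]
\end{cor}

The vanishing theorem follows by the usual argument with an $L^2$-Dolbeault complex.

\begin{proof}[Proof of Theorem \ref{thm-vanishing}]
Let $\mathcal L^p$ be the sheaf of $E$-valued $(n,p)$-forms $u\in L^2_{\loc}$ such that $\Dbar u\in L^2_{\loc}$ and both $|u|^2_{\omega,h}$ and $|\Dbar u|^2_{\omega,h}$ are locally integrable. These sheaves are fine, and the kernel of $\Dbar\colon\mathcal L^0\to\mathcal L^1$ is $K_X\otimes\mathcal E(h)$.

Let $\Omega\subset X$ be an open set with a smooth psh exhaustion function $\Phi$, and let $v\in\mathcal L^q(\Omega)$ be $\Dbar$-closed, where $q\geq1$. For a smooth convex increasing function $\chi$ of sufficiently fast growth, we have
\[
\int_\Omega\big(|v|^2_{\omega,h}+\langle B^{-1}_{\omega',\omega}v,v\rangle_{\omega,h}\big)e^{-\chi\circ\Phi}dV_\omega<\infty.
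\]
Put $\psi:=\chi\circ\Phi$. Since $\gamma=\omega'+\deldel\psi\geq\omega'$, Theorem \ref{thm-L2} gives $u\in\mathcal L^{q-1}(\Omega)$ with $\Dbar u=v$.

Taking for $\Omega$ small coordinate balls, we see that $(\mathcal L^\bullet,\Dbar)$ is a fine resolution of $K_X\otimes\mathcal E(h)$. Taking $\Omega=X$, we see that its complex of global sections is exact in positive degrees.
\end{proof}

\end{document}
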